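# Total geodesic curvature of hyperbolic circle patterns beyond tangency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ba, Hu and Sun proved that a tangential packing of circles, horocycles and hypercycles on a triangulated surface is determined by the total geodesic curvatures of its circles, and they found all possible values. We prove existence and uniqueness for circles that may be disjoint, tangent or overlapping, with interstices of arbitrary topology. The proof rests on a formula expressing total geodesic curvature as a weighted area of a Voronoi cell on a fixed hyperbolic surface. We also show that the literal extension of the Ba–Hu–Sun theorem to inversive distances is false.

## 1. Introduction

### 1.1 Known results

A *disc of curvature* $\kappa>0$ in $\mathbb H^2$ is the convex region bounded by a circle ($\kappa>1$), a horocycle ($\kappa=1$) or a hypercycle ($\kappa<1$). Nie [N] introduced total geodesic curvature as a datum for spherical circle patterns. Ba, Hu and Sun proved the following hyperbolic result.

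**Theorem [BHS].** *On a closed oriented triangulated surface with vertex set $V$, each $\kappa\in\mathbb R_+^V$ determines a unique tangential packing with curvatures $\kappa_v$. The map from $\kappa$ to the total geodesic curvatures $L_v$ is a bijection onto the set of $L\in\mathbb R_+^V$ with $\sum_{v\in I}L_v<\pi|F_I|$ for all nonempty $I\subset V$. Here $F_I$ is the set of faces incident to $I$.*

This has been extended to polygonal faces [HQSZ], boundary value problems [HLLY, HHLQ], degenerate packings [HLTZZ] and infinite decompositions [ZZ]. The most general version for finite nondegenerate packings that I know is that of Sun, Bao, Fu and He [SBFH]. In all of these, neighbouring circles are tangent. Moreover, each interstice is a polygon whose corners lie on a dual circle, possibly with a cone point at its centre.

Non-tangent circles are understood when *cone angles* are prescribed instead. Thurston [T] treated overlaps. Guo [G] and Luo [L] proved rigidity for inversive distances on a fixed triangulation. Gu, Guo, Luo, Sun and Wu [GGLSW] proved existence and uniqueness in a discrete conformal class for circles of radius zero, and Bobenko and Lutz [BL] did so for disjoint circles of finite radius.

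### 1.2 Definitions

We describe a pattern by the region its discs leave uncovered. Surfaces are oriented and have finitely many components.

An **interstitial surface** $Y$ is a compact hyperbolic surface with finitely many interior *cone points* of arbitrary positive angles. Its boundary consists of finitely many *sides*, which are arcs or closed curves. Along a side $s$, $Y$ is locally the exterior of a disc of curvature $\kappa_s$. Sides meet at *corners* of interior angle in $[0,\pi/2]$, where angle $0$ is a tangency. The *sites* of $Y$ are its sides and cone points. Put $L_s=\kappa_s\operatorname{length}(s)$ for a side, and let $L_s$ be the cone angle for a cone point.

A **model** $X$ is a complete hyperbolic surface of finite area, bounded by finitely many geodesic sides. They meet at corners of angle in $[0,\pi/2]$, where angle $0$ is an ideal vertex. The *sites* of $X$ are its sides and cusps. A *weight* assigns a number $\kappa_s>0$ to each site.

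In both cases the boundary may be empty, but every component must have a site.

Let $Z$ be a weighted model or an interstitial surface, and let $Z^\circ$ be its interior minus the cone points. A **rib** is a geodesic that leaves a site and runs in $Z^\circ$ to an endpoint, its *top*. It leaves a side orthogonally at a non-corner point, or leaves a cone point, or comes straight out of a cusp. Let $d$ be its length. For a cusp, $d$ is signed arclength, normalized so that deep in the cusp the closed horocycle at parameter $d$ has length $e^d$. The *value* $\nu(d)$ of a rib from $s$ is:

| | side | cusp or cone point |
|---|---|---|
| model | $\kappa_s^{-1}\sinh d$ | $\kappa_s^{-1}e^d$ |
| interstitial surface | $\cosh d+\kappa_s^{-1}\sinh d$ | $\cosh d$ |

The **height** $h(z)$ is the infimum of the values of ribs with top $z$. A rib attaining it is *minimal*. The **spine** is the set of points with at least two minimal ribs. The **cell** $W_s$ is the set of tops of minimal ribs from $s$. These are weighted versions of the spine of Bowditch and Epstein [BE]; see also [Lz].

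### 1.3 New results

**Theorem A.** *There is a canonical bijection $(X,\kappa)\mapsto Y(X,\kappa)$ from weighted models to interstitial surfaces, both up to isometry, with the following properties.*

1. *$X^\circ$ and $Y^\circ$ are identified up to isotopy, together with their sites and spines. Corner angles agree, cusps become cone points, and a side $s$ of $Y$ has curvature $\kappa_s$.*
2. *Two sides that face each other across an edge of the spine have the same inversive distance in $X$ and in $Y$.*
3. *With $h$ and $W_s$ taken in $(X,\kappa)$, every site of $Y$ satisfies*

$$L_s=\int_{W_s}\frac{dA}{(1+h^2)^{3/2}}.\tag{1}$$

We call $X$ *the model of* $Y$. It plays the role of the discrete conformal class. The spine of $Y$ is dual to the weighted Delaunay decomposition. So for disjoint circles, property 2 identifies $X$ with the convex core of the invariant of [BL]. When there are only cone points, $X$ is the cusped surface of [GGLSW]. The proofs do not use these identifications.

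Fix a model $X$ and a surjective labelling of its sites by a finite set $V$. Sides with the same label represent arcs of one circle. For $\kappa\in\mathbb R_+^V$, give weight $\kappa_v$ to the sites labelled $v$, and let $L_v(\kappa)$ be the sum of their $L_s$ in $Y(X,\kappa)$.

For $I\subset V$, let $A(I)$ be the total area of the components of $X$ that carry a label in $I$. By Gauss–Bonnet, $A(I)$ depends only on the topology and the corner angles.

**Theorem B (main theorem).**

1. *The map $\kappa\mapsto L(\kappa)$ is a homeomorphism from $\mathbb R_+^V$ onto*
$$\mathcal P=\Big\{b\in\mathbb R_+^V:\ \sum_{v\in I}b_v<A(I)\ \text{ for all nonempty }I\subset V\Big\}.$$
2. *Let $V=V_\kappa\sqcup V_L\sqcup V_\theta$, where $V_\theta$ labels only sides, and let $b\in\mathbb R_+^V$. Prescribe $\kappa_v=b_v$ on $V_\kappa$ and $L_v=b_v$ on $V_L$. On $V_\theta$, require $\kappa_v>1$ and prescribe the central angle $L_v\sqrt{1-\kappa_v^{-2}}=b_v$. A solution exists if and only if $\sum_{v\in I}b_v<A(I)$ for all nonempty $I\subset V_L\cup V_\theta$. It is then unique.*
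3. *If each $v$ satisfies $\kappa_v\le\kappa_v'$ or $L_v(\kappa)\le L_v(\kappa')$, then $\kappa_v\le\kappa'_v$ for all $v$.*
4. *The flow $\frac d{dt}\log\kappa_v=b_v-L_v$ has a unique solution for $t\ge0$ from any initial value. It converges in $\mathbb R_+^V$ if and only if $b\in\mathcal P$, and then exponentially fast.*

Taking $X$ to be a disjoint union of ideal triangles gives [BHS]. Taking $X$ connected and without corners, part 2 contains the existence and uniqueness theorems of [GGLSW] and [BL] for hyperbolic cone metrics. Part 1 extends their setting to horocycles and hypercycles.

Here are two concrete forms of the theorem. First let $\Gamma$ be any finite graph embedded in a closed connected surface $\Sigma$, with vertex set $V\neq\emptyset$. Loops, multiple edges and isolated vertices are allowed.

A *packing with contact graph* $\Gamma$ is a hyperbolic metric with a cone point, cusp or geodesic boundary at each $v$, together with disjoint embedded open round neighbourhoods $B_v$ of these. Their boundary curves must touch exactly as the edges of $\Gamma$ prescribe.

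For a component $P$ of $\Sigma\setminus\Gamma$ bordered by $n_P$ edges, counted with multiplicity, put $A_P=\pi n_P-2\pi\chi(P)$. Assume that all $A_P>0$, as Gauss–Bonnet requires. Let $\mathscr T_\Gamma$ be the Teichmüller space of models of the topological type of the interstices, with all corners ideal. Packings and models are marked, meaning that each component is identified with its face up to isotopy.

**Corollary C (all contact graphs).** *Sending a packing to its model and its total geodesic curvatures is a bijection from the packings with contact graph $\Gamma$ onto*
$$\mathscr T_\Gamma\times\Big\{L\in\mathbb R_+^V:\ \sum_{v\in I}L_v<\sum_{P\in F_I}A_P\ \text{ for all nonempty }I\subset V\Big\}.$$
*If $\Gamma$ has no edges, the only inequality is $\sum_v L_v<-2\pi\chi(\Sigma\setminus V)$.*

For polygonal faces $A_P=\pi(n_P-2)$. In [HQSZ, HHLQ] the corresponding term is $\pi\min\{|I\cap V(P)|,\,n_P-2\}$. Those papers select the packings that have dual circles, while Corollary C classifies all packings. Their uniqueness statement is different, and I do not claim it as a special case. For a parametrization of classical patterns by conformal structures of interstices, see [HL].

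**Theorem D (overlaps, including obtuse angles).** *On a closed triangulated surface, assign angles $\Theta_e\in[0,\pi)$ to the edges so that their sum $\Theta(P)$ around each face is less than $\pi$.*

1. *For every $\kappa\in\mathbb R_+^V$ and every face, there are three discs with the given curvatures and overlap angles that enclose a bounded interstice. They are unique up to isometry.*
2. *Let $L_v$ be the total geodesic curvature of the arcs of the circle $v$ that bound these interstices. Then Theorem B holds with $A(I)=\sum_{P\in F_I}(\pi-\Theta(P))$.*

The case $\Theta=0$ is [BHS]. By Gauss–Bonnet, a triangular interstice cannot exist when $\Theta(P)\ge\pi$.

One might instead keep the triangulation fixed and measure whole circles. Given radii $\rho_v$ and inversive distances $c_{uv}$, define edge lengths by
$$\cosh l_{uv}=\cosh\rho_u\cosh\rho_v+c_{uv}\sinh\rho_u\sinh\rho_v,\tag{2}$$
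and put $\widehat L_v=\theta_v\cosh\rho_v$, where $\theta_v$ is the cone angle. For $c\equiv1$ this is the map of [BHS].

**Proposition E.** *Let $c\ge1/4$ and $c\ne1$. On the octahedron, put inversive distance $c$ on the four equatorial edges and $1$ on the others. Then $\widehat L$ does not determine the radii.*

So the literal extension fails arbitrarily close to tangency, on both sides, although cone angles do determine the radii [L]. This is why the theorems above use the Delaunay decomposition and the uncovered arcs.

## 2. Linear functions

A *linear function* on $\mathbb H^2$ is the restriction of a linear form to the hyperboloid in $\mathbb R^{2,1}$. Its value and gradient at one point can be prescribed freely, and they determine it. Its Hessian is the function times the metric. Hence:

- along a unit-speed geodesic, $p''=p$ and the normal derivative of $p$ is constant;
- the Minkowski product $[p,q]=\nabla p\cdot\nabla q-pq$ is constant.

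Put $r=1/\kappa_s$ for a side and $r=0$ for a cusp or cone point. Develop a rib into $\mathbb H^2$ and move its top. Its value is a linear function of the top, called its *site function*. For a side of $Y$, this holds because $\cosh d+r\sinh d$ is a multiple of $\cosh(\rho+d)$, $e^d$ or $\sinh(\rho+d)$, according as $r=\tanh\rho$, $1$ or $\coth\rho$.

We write $f$ for site functions of models and $g$ for those of interstitial surfaces. They satisfy
$$[f,f]=r^2,\qquad [g,g]=r^2-1.$$
The classification of linear forms as timelike, lightlike or spacelike gives a converse:

- If $[f,f]=r^2$, then on $\{f>0\}$ we have $f=r\sinh d$ with $d$ the distance to a geodesic, or, when $r=0$, $f=e^d$ with $d$ a Busemann function.
- If $[g,g]=r^2-1$ and $g>1$ somewhere, then $\{g\le1\}$ is a disc of curvature $1/r$, or a point when $r=0$. At distance $d>0$ from it, $g=\cosh d+r\sinh d$.

For a site function $p$, define
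$$\omega_p=\frac{*dp}{|\nabla p|^2}.$$
This form is closed, because $\Delta p=2p$ and $|\nabla p|^2=p^2+[p,p]$. It vanishes along ribs, and $dA=dp\wedge\omega_p$. On a side of $Y$ we have $|\nabla g|=r$, so $\omega_g$ is $\kappa_s$ times arclength. Around a cone point $\omega_g$ is the angle form. In both cases its integral is $L_s$.

The correspondence in Theorem A comes from one rule: keep the gradient, and replace the value $\sinh R$ by $\cosh R$.

**Lemma 1.** *Let $f$ be linear and positive along a unit-speed geodesic $\gamma(t)$, and write $f=\sinh R$ there. Define $\tau$ by $d\tau=\tanh R\,dt$, and let $\gamma^*(\tau)$ be a unit-speed geodesic. There is a unique linear function $g$ such that, at corresponding points, $g=\cosh R$ and $\nabla g=\nabla f$ in the tangent–normal frames. Moreover $[g,g]=[f,f]-1$, and for site functions*
$$\omega_g|_{\gamma^*}=\tanh R\;\omega_f|_\gamma.\tag{3}$$
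*Conversely, every pair $(\gamma^*,g)$ with $g>1$ on $\gamma^*$ arises in this way, with $dt=\coth R\,d\tau$.*

*Proof.* We have
$$\frac d{d\tau}\cosh R=\frac d{dt}\sinh R,\qquad \frac{d^2}{d\tau^2}\cosh R=\coth R\,\frac{d^2}{dt^2}\sinh R.$$
So $\cosh R$ solves $y''=y$ in $\tau$ exactly when $\sinh R$ solves it in $t$, and the tangential derivatives agree. Give $f$ and $g$ the same constant normal derivative $n$. The gradients then agree, which gives $[g,g]=[f,f]-1$. Up to a common sign, the two forms in (3) are $n\,d\tau/|\nabla g|^2$ and $n\,dt/|\nabla f|^2$. ∎

## 3. The spine

Let $Z$ be a weighted model or an interstitial surface. A rib persists when its top moves slightly, with the same site function. We call the resulting ribs its *perturbations*.

**Lemma 2.** *Each $z\in Z^\circ$ has at least one minimal rib, and only finitely many. Every minimal rib of a nearby point is a perturbation of one of them. In particular, near $z$ the height is the minimum of their site functions.*

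*Proof.* For a model, the universal cover of a component is a convex polygon in $\mathbb H^2$, possibly with infinitely many sides. Its angles are at most $\pi/2$, so the point of a side nearest to an interior point is never a corner. Thus the ribs with a given top correspond to the lifts of sites. Lifted sides and lifts of small cusp neighbourhoods form locally finite families. So only finitely many site functions fall below a given bound on a compact set, and the lemma follows.

Now let $Z=Y$. A shortest path from $z$ to the union of the sites cannot end at a corner, so it is a rib. Hence $h$ is finite. Since ribs persist, $h$ is upper semicontinuous.

Call a geodesic segment from $z$ *grazing* if it runs in $Y^\circ$ and ends at a cone point or tangentially on a side, possibly at a corner. We use the following observation.

$(*)$ A limit of segments with interior in $Y^\circ$, starting at $z$, either has interior in $Y^\circ$ or has a proper initial piece that is grazing.

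Indeed, a segment that meets the boundary non-tangentially stops there, and so do all nearby segments.

*Claim: if there is a grazing segment of length $\ell$, then $h(z)\le\cosh\ell$.*

By $(*)$ and compactness, we may assume that it is a shortest grazing segment. If it ends at a cone point, it is a rib of value $\cosh\ell$. Otherwise develop it into $\mathbb H^2$, and let $g$ be the site function of the disc to which it is tangent. At the endpoint, $g=1$ and the derivative of $g$ along the segment vanishes. Hence $g(z)=\cosh\ell$.

Slide the endpoint along the side, shortening the segment, until the segment is orthogonal to the side. The moving segments are shorter than $\ell$, so by $(*)$ their interiors stay in $Y^\circ$. The endpoint cannot arrive at a corner. If it did, the segment would make an angle of at least $\pi/2$ with the side just traversed, so it would be tangent to the other side and hence grazing. We therefore reach a rib of value $g(z)$, which proves the claim.

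Take $z_j\to z$, and ribs with tops $z_j$ whose values tend to a limit at most $h(z)$. A subsequence converges to a segment of length $d$ with $\cosh d\le h(z)$. By the claim it has no proper grazing initial piece. Nor can it end at a corner. There it would be orthogonal to one side and hence tangent to the other, giving
$$h(z)\le\cosh d<\cosh d+r\sinh d\le h(z).$$
So the limit is a minimal rib, and the ribs of the subsequence are eventually its perturbations.

Taking $z_j=z$ gives existence and finiteness. General sequences $z_j$, together with upper semicontinuity, give the remaining statements. ∎

**Lemma 3.** *The spine is a finite graph with geodesic edges. Exactly one edge runs into each corner, and every edge has a vertex at one end at least. A minimal rib can meet the spine only at its top, where it is not tangent to any edge. Each point of $Z^\circ$ off the spine lies on exactly one minimal rib whose top is on the spine.*

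*Proof.* The height tends to its infimum, $0$ or $1$, at the sites and corners. So $h$ is bounded, and $\{h\ge a\}$ is compact in $Z^\circ$ for $a>\inf h$. Near a non-corner point of a site, or deep in a cusp, the direct rib is the only minimal one.

Near a corner, only short ribs from its two sides can be minimal. Their site functions satisfy $\nabla p_1\cdot\nabla p_2\le0$ at the corner, in the limit if it is ideal. So from a nearby point, the perpendicular to the side with the smaller site function is a rib. Thus $h=\min(p_1,p_2)$ there, and the spine is the geodesic $p_1=p_2$.

Along any rib $\gamma$, put $u(d)=h(\gamma(d))-\nu(d)$. Then $u\le0$, and $u=0$ near the start. By Lemma 2, $u''\le u\le0$ as distributions. Hence $u$ is nonincreasing, and initial pieces of minimal ribs are minimal.

Suppose an interior point of a minimal rib with site function $p$ lies on the spine. A second site function $q$ then satisfies $q\ge p$ along the rib near that point, with equality at the point. Since $(q-p)''=q-p$, we get $q=p$ along that part of the rib. So the spine meets the interior of the rib in an open and closed set. This set omits the start of the rib, so it is empty.

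Thus at a point $z$ of the spine, the site function of each minimal rib is strictly the smallest along its own rib just below $z$. The differences of these functions vanish along geodesics through $z$. So each function is the smallest on a convex open sector containing its rib, and their gradients at $z$ are the vertices of a convex polygon or segment. Near $z$ the spine is therefore a geodesic if there are two minimal ribs, and a star of $m$ rays if there are $m\ge3$. This gives transversality and, with the description near sites and corners, finiteness.

Along an edge $h''=h>0$. So an edge cannot be a closed geodesic without vertices, and it cannot join two corners.

Finally, prolong the minimal rib of a point off the spine. By Lemma 2 it stays minimal until it meets the spine. Its height increases, so it stays in a compact subset of $Z^\circ$. It must meet the spine, because $h$ is bounded and $\nu$ is not. Uniqueness holds because initial pieces of minimal ribs are minimal. ∎

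A **panel** is the union of the minimal ribs that reach one edge from one side. It is determined up to isometry by the developed edge and its site function. By Lemma 3, $Z$ is obtained from finitely many panels by gluing them in pairs along the edges and along the ribs whose tops are vertices.

## 4. Proof of Theorem A

**From $X$ to $Y$.** The two site functions $f_1,f_2$ of an edge $\gamma$ agree on it. Apply Lemma 1 to both, with the same $\gamma^*$, to obtain $g_1,g_2$. Then $[g_i,g_i]=r_i^2-1$ and
$$[g_1,g_2]=[f_1,f_2]-1.\tag{4}$$
The normal derivatives are unchanged and nonzero. So the perpendiculars from $\gamma^*$ to $\{g_i\le1\}$ sweep out one new panel on each side of $\gamma^*$. Glue the new panels in the same pattern as the old ones. Three things must be checked.

- *Ribs.* Consider a rib from $s$ to a vertex of height $\sinh R$. Both new copies have the length $d$ given by $\cosh d+r\sinh d=\cosh R$, so they can be glued. The bottom arcs are orthogonal to the ribs, so they join into sides of curvature $\kappa_s$. If $s$ is a cusp, the panels close up around a cone point.
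- *Vertices.* Gradients are unchanged, so the angles between ribs and edges are unchanged. The total angle is still $2\pi$.
- *Corners.* On an edge that ends at a corner, $f_i=a\sinh t$ with $t\downarrow0$, or $f_i=ae^t$ with $t\downarrow-\infty$ if the corner is ideal. In both cases $\int\tanh R\,dt$ converges at that end. So $\gamma^*$ ends at a point where $g_1=g_2=1$. The gradients there are the limits of the old gradients, so the corner angle is unchanged.

We obtain an interstitial surface $Y$, with a continuous function $\tilde h$ equal to the site function on each new panel.

**The new panels are the panels of $Y$.** Each point of $Y^\circ$ is the top of a rib of value $\tilde h$, so $h_Y\le\tilde h$.

Across a glued rib, the two site functions have the same value and gradient, so $\tilde h$ is linear there. At corresponding points of the new and old graphs, the linear functions $g_i-g_j$ and $f_i-f_j$ both vanish and have the same gradient. Hence $\tilde h=\min_i g_i$ locally, just as $h=\min_i f_i$ in $X$.

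Along any rib of $Y$, the function $u=\tilde h-\nu$ vanishes near the start. By the previous paragraph, $\mu=u-u''$ is a nonnegative measure. Therefore
$$u(d)=-\int_{x<d}\sinh(d-x)\,d\mu(x)\le0.$$
This proves $\tilde h\le h_Y$, so $\tilde h=h_Y$. By Lemma 2, the spine is the set where the height is not differentiable. So the new graph is the spine of $Y$, and the new panels are its panels.

**From $Y$ to $X$.** Start with the panels of any interstitial surface and apply the converse in Lemma 1. Glue the new panels along ribs by matching the values of $f$. Ribs from sides and vertices are handled as before.

On an edge at a corner, $g=\cosh\tau+a\sinh\tau$ with $a\ge0$.

- If the angle is positive, then $a>0$. The integral $\int\coth R\,d\tau$ converges at $0$, and we get a corner of the same angle.
- If the angle is zero, then $a=0$ and $R=\tau$. So $f=\sinh\tau$ is a multiple of $e^t$. Both sides are asymptotic to the edge, and we get an ideal vertex.

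At a cone point, the level sets of $f$ close up to horocycles, so we get a complete cusp. Define its weight by $f=e^d/\kappa_s$.

The result is a weighted model. The argument just given for $Y$ shows that the new panels are its panels. The two constructions are inverse on each panel, so they are inverse to each other. This proves the bijection and property 1.

**Property 2.** By (4),
$$-\kappa_1\kappa_2[f_1,f_2]=-\kappa_1\kappa_2\big([g_1,g_2]+1\big).$$
The left side is the inversive distance of the two geodesics, that is, the hyperbolic cosine of their distance or the cosine of their angle. The right side is the inversive distance of the discs $\{g_i\le1\}$, whose unit vectors in $\mathbb R^{3,1}$ are $\kappa_i(g_i,1)$. For two circles it is the number $c_{uv}$ in (2).

**Property 3.** The form $\omega_g$ is closed and vanishes on ribs, so a panel contributes $\int_{\gamma^*}\omega_g$ to $L_s$. Use (3), and then integrate along the ribs of the corresponding panel of $X$, on which $f$ increases from $0$:
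$$\int_{\gamma^*}\omega_g=\int_\gamma\frac{f}{\sqrt{1+f^2}}\,\omega_f=\iint_{\rm panel}\frac{df\wedge\omega_f}{(1+f^2)^{3/2}}=\iint_{\rm panel}\frac{dA}{(1+h^2)^{3/2}}.$$
Summing over the panels of $s$ gives (1). ∎

## 5. Proof of Theorem B

Formula (1) turns the problem into one of prescribing the masses of Voronoi cells. We use a convex functional of the kind familiar from semi-discrete optimal transport [AHA, BSW].

Write $k_v=\log\kappa_v$. Let $m_v(x)$ be the least value of a rib from a site labelled $v$ to $x$, when all weights equal $1$. Put $m_v=\infty$ on components without that label. Then
$$u_k:=-\log h=\max_v\,(k_v-\log m_v).$$
Let $W_v(k)$ be the set where $v$ attains this maximum. Two such sets meet only in the spine, which has area zero.

The function $\psi(u)=(1+e^{-2u})^{-3/2}$ has positive derivative and increases from $0$ to $1$. By (1),
$$L_v(k)=\int_{W_v(k)}\psi(u_k)\,dA.\tag{5}$$
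Let $\Psi$ be a primitive of $\psi$, and define
$$\Phi(k)=\int_X\big(\Psi(u_k)-\Psi(u_0)\big)\,dA.$$

**Convexity.** The integrand is $1$-Lipschitz in $k$ for the maximum norm, and $X$ has finite area, so $\Phi$ is finite. It is convex, because $u_k$ is convex in $k$ and $\Psi$ is convex and increasing. By dominated convergence and (5), $\Phi$ is differentiable with $\nabla\Phi=L$. Being convex, it is then $C^1$.

Let $B\subset\mathbb R^V$ be a ball. Close to a site labelled $v$ there is a compact set $U_v\subset X^\circ$ of positive area that lies in $W_v(k)$ for all $k\in B$. We may take the $U_v$ disjoint. The contribution of $U_v$ to $\Phi$ depends only on $k_v$, and its second derivative is bounded below on $B$ by a positive constant. The rest of $\Phi$ is convex. So there is $\varepsilon>0$ with
$$\big(L(k)-L(k')\big)\cdot(k-k')\ge\varepsilon|k-k'|^2\qquad(k,k'\in B).\tag{6}$$
In particular, $\Phi$ is strictly convex.

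**Necessity in parts 1 and 2.** Since $0<\psi<1$, formula (5) gives $L_v>0$ and $\sum_{v\in I}L_v<A(I)$ for nonempty $I$. A solution of the problem in part 2 has $b_v\le L_v$ on $V_L\cup V_\theta$. So the stated inequalities are necessary.

**Existence and uniqueness.** Assume the inequalities of part 2. On the closed convex set
$$D=\{k:\ k_v=\log b_v\text{ on }V_\kappa,\ \ k_v\ge0\text{ on }V_\theta\},$$
consider
$$\mathcal E(k)=\Phi(k)-\sum_{v\in V_L}b_vk_v-\sum_{v\in V_\theta}b_v\operatorname{arccosh}e^{k_v}.$$
The derivative of $\operatorname{arccosh}e^{x}$ is $(1-e^{-2x})^{-1/2}$, which decreases from $+\infty$ to $1$ on $(0,\infty)$. So $\mathcal E$ is continuous and strictly convex on $D$. Its critical points in the relative interior of $D$ are exactly the solutions. This proves uniqueness.

Let $k+tw$, $t\ge0$, be a ray in $D$. Then $w\ne0$, $w=0$ on $V_\kappa$, and $w\ge0$ on $V_\theta$. Put $I_y=\{v:w_v>y\}$. Dominated convergence gives
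$$\lim_{t\to\infty}\frac{\Phi(k+tw)}t=\sum_C\operatorname{Area}(C)\,\max\Big(0,\max_{v\text{ on }C}w_v\Big)=\int_0^\infty A(I_y)\,dy,$$
where $C$ runs over the components of $X$. Hence
$$\lim_{t\to\infty}\frac{\mathcal E(k+tw)}t=\int_0^\infty\Big(A(I_y)-\sum_{v\in I_y}b_v\Big)dy+\sum_{w_v<0}b_v|w_v|>0.$$

The sublevel sets of $\mathcal E$ are closed, convex and contain no ray, so they are compact. Thus $\mathcal E$ has a minimum point. It has $k_v>0$ on $V_\theta$, because the inward derivative at $k_v=0$ is $-\infty$. This proves part 2.

The case $V=V_L$ shows that $L$ is a continuous bijection onto $\mathcal P$. Invariance of domain gives part 1.

**Part 3.** Suppose $\delta=\max_v(k_v-k_v')>0$, attained at $v$. On $W_v(k')$ we have
$$k_v-\log m_v=u_{k'}+\delta\ge u_k.$$
So $W_v(k')\subset W_v(k)$, and $u_k=u_{k'}+\delta$ on $W_v(k')$. By (5), $L_v(k)>L_v(k')$. Since also $\kappa_v>\kappa_v'$, this contradicts the hypothesis.

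**Part 4.** The vector field $b-L(k)$ is continuous and bounded, so solutions exist for all $t\ge0$. By (6), the distance between two solutions is nonincreasing, which gives uniqueness. The limit of a convergent solution is a zero of the vector field, so convergence implies $b\in\mathcal P$.

Conversely, let $b=L(k^*)$. A solution stays in a ball about $k^*$, and (6) gives $|k(t)-k^*|\le e^{-\varepsilon t}|k(0)-k^*|$. ∎

## 6. Packings and overlapping patterns

**Proof of Corollary C.** Given a packing, remove the $B_v$ and separate what remains at the points of tangency. The result is an interstitial surface with one component for each face and all corner angles zero. Its sides labelled $v$ have a common curvature $\kappa_v$.

Conversely, take such a surface. For each $v$ there is exactly one round neighbourhood whose boundary has curvature $\kappa_v$ and length $L_v/\kappa_v$. It is a cone, a cusp or a collar, according as $\kappa_v>1$, $\kappa_v=1$ or $\kappa_v<1$. Glue it to the sides labelled $v$ in their cyclic order. It is rotationally symmetric, so the result is unique. The metric is smooth along the seams, since locally we are replacing one disc, or two tangent discs, of $\mathbb H^2$.

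By Theorem A, packings therefore correspond bijectively to pairs $(X,\kappa)\in\mathscr T_\Gamma\times\mathbb R_+^V$. By Gauss–Bonnet, the component of $X$ belonging to $P$ has area $A_P$. Apply Theorem B(1) to each $X$. ∎

**Proof of Theorem D.** Fix a face. Let $T$ be the geodesic triangle with the three given angles, with ideal vertices where the angle is zero. Put $f_i=\kappa_i^{-1}\sinh d_i$, where $d_i$ is the signed distance to side $i$, positive on $T$. The $f_i$ form a basis of the linear functions, and there is a unique interior point $o$ where they have a common value $\sinh R_0$.

*Existence.* Let $g_i$ be the linear function with $g_i(o)=\cosh R_0$ and $\nabla g_i(o)=\nabla f_i(o)$. Then $\{g_i\le1\}$ is a disc of curvature $\kappa_i$.

In the Poincaré disc centred at $o$, the linear function with value $a$ and gradient $\xi$ at $o$, in an orthonormal frame, is
$$\frac{a(1+|z|^2)+2\xi\cdot z}{1-|z|^2}.$$
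With $\lambda=\tanh(R_0/2)$, this gives
$$(1-\lambda^2|z|^2)\big(g_i(\lambda z)-1\big)=\lambda(1-|z|^2)f_i(z).$$
So the three discs enclose the Euclidean rescaling $\lambda T$, which has the same angles as $T$. On the Riemann sphere, the only other complementary region is the inverse of $\lambda T$ in $|z|=\lambda$. It contains $\infty$, so $\lambda T$ is the only bounded interstice.

*Uniqueness.* The $g_i$ form a basis. Indeed, $g_1-g_2=f_1-f_2$ and $g_1-g_3=f_1-f_3$ are independent and vanish at $o$, while $g_1(o)\neq0$. The curvatures and angles determine the Gram matrix $([g_i,g_j])$. So the site functions of any other solution are $\pm g_i\circ\phi$, for an isometry $\phi$ and a common sign.

Write $\cosh d(o,\cdot)=\sum a_if_i$. Evaluating on vectors representing the vertices of $T$ gives $a_i>0$. The function $\sum a_ig_i$ is positive and has zero gradient at $o$, so it is positive everywhere. Hence the $-g_i$ are nowhere all greater than $1$, and the sign must be $+$.

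*The integral formula.* Put $h=\min_if_i$. The cell $W_i=\{f_i=h\}$ is the triangle spanned by $o$ and side $i$. Apply Lemma 1 to $f_i$ along the two sides of $W_i$ that issue from $o$, starting each $\gamma^*$ at $o$ in the same direction. This produces $g_i$ and the two radial sides of $\lambda W_i$.

The form $\omega_{g_i}$ is closed on $\lambda W_i$. So the total curvature of side $i$ of $\lambda T$ is the integral of $\omega_{g_i}$ along the path formed by these radial sides. By (3), it equals the integral of $f_i(1+f_i^2)^{-1/2}\omega_{f_i}$ along the corresponding path in $T$.

This last form is bounded and vanishes on side $i$. Stokes' theorem, with ideal vertices cut off by arcs of length tending to zero, turns the integral into $\int_{W_i}(1+h^2)^{-3/2}dA$.

Thus (5) holds on the disjoint union of the triangles, with $m_v=\sinh d_v$. Section 5 now applies unchanged. ∎

## 7. Proof of Proposition E

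Put $\mu=\sqrt{(1+c)/2}$. Then $\mu\ne1$, and $\mu>\pi/4$ because $\mu^2\ge5/8>\pi^2/16$.

Give the two poles radius $\rho(1-t)$ and the equatorial vertices radius $\rho t$, where $\rho>0$ and $0<t<t_*=\min(1,1/\mu)$. All faces are congruent isosceles triangles with legs of length $\rho$. By (2), the base $l$ satisfies $\sinh(l/2)=\mu\sinh\rho t$. The apex angle $2\alpha$ and the base angle $\beta$ satisfy
$$\sin\alpha=\frac{\mu\sinh\rho t}{\sinh\rho}<1,\qquad\cot\beta=\cosh\rho\,\tan\alpha.$$

The value of $\widehat L$ is $4\ell_1$ at the poles and $4\ell_2$ on the equator, where
$$\ell_1=2\alpha\cosh\big(\rho(1-t)\big),\qquad\ell_2=\beta\cosh\rho t.$$
These functions extend analytically and evenly across $\rho=0$. Put $a=\arcsin\mu t$. Since $\beta=\frac\pi2-\alpha-\frac12\rho^2\sin\alpha\cos\alpha+O(\rho^4)$, we get
$$\ell_1=2a+O(\rho^2),\qquad \ell_1+2\ell_2=\pi-q(t)\rho^2+O(\rho^4),$$
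where
$$q(t)=\sin a\cos a-a(1-t)^2-\Big(\frac\pi2-a\Big)t^2.$$
Therefore
$$\frac{\partial(\ell_1,\ \ell_1+2\ell_2)}{\partial(t,\rho)}=-4a'(t)\,q(t)\,\rho+O(\rho^3).$$

As $t\to0$, we have $q(t)=(2\mu-\pi/2)t^2+O(t^3)$, which is positive. As $t\to t_*$, the limit of $q$ is negative:

- If $\mu>1$, it is $-\frac\pi2(1-1/\mu)^2$.
- If $\mu<1$, it is $\sin\beta_0\cos\beta_0-\beta_0$, where $\beta_0=\arccos\mu>0$.

So the Jacobian takes both signs on the connected domain $(0,t_*)\times(0,\infty)$. An injective continuous map of a connected planar domain has constant local degree. Hence $(t,\rho)\mapsto(\ell_1,\ell_2)$ is not injective, and two different systems of radii have the same $\widehat L$. ∎
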